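\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,enumerate}
\usepackage[hidelinks]{hyperref}

\title[Chairman assignments with linear factor complexity]{Solutions of the chairman assignment problem with linear factor complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symbolic dynamics; discrepancy; factor complexity; toral translation; natural coding; geometry of numbers}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
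\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\begin{abstract}
Berth\'e, Carton, Chevallier, Steiner and Yassawi showed that, for $d$ rationally independent frequencies, Tijdeman's discrepancy bound $1-\frac{1}{2d-2}$ is met by a natural coding of a toral translation with factor complexity of order~$n^{d-1}$.
We prove that it is met by a natural coding with linear factor complexity, which is moreover balanced on all its factors. The asymptotic constant in the complexity bound depends only on~$d$, and no Diophantine condition is needed.
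In particular, every minimal translation of a torus of any dimension has a bounded natural coding of linear complexity.
The discrepancy can be taken arbitrarily close to the optimum for the given frequencies. Finally, we show that the optimum itself can force superlinear complexity.
\end{abstract}

\maketitle

\section{Introduction}

In the chairman assignment problem \cite{Tij80}, $d$ states with given weights appoint one chairman each year, and the number of chairmen provided by each state has to remain close to its proportional share. The weights form a \emph{frequency vector}, that is, a vector $\balpha = (\alpha_1,\dots,\alpha_d) \in [0,1]^d$ whose coordinates sum to~$1$, and an assignment is a sequence $u = (u_k)_{k\in\N}$ over $\cA = \{1,\dots,d\}$. The \emph{discrepancy} of~$u$ and the \emph{optimal discrepancy} for~$\balpha$ are
\[
\Delta_{\balpha}(u) = \max_{i\in\cA}\, \sup_{n\in\N} \big|\card\{0 \le k<n : u_k=i\} - n\alpha_i\big|
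\quad \mbox{and} \quad
D(\balpha) = \inf_{u\in\cA^{\N}} \Delta_{\balpha}(u).
\]
By the work of Tijdeman and Meijer \cite{Tij73,Mei73,Tij80}, one has, for $d \ge 2$,
\begin{equation} \label{eq:Dd}
\sup_{\balpha} D(\balpha) = 1-\tfrac{1}{2d-2}.
\end{equation}
As in \cite{BCCSY}, a sequence with $\Delta_{\balpha}(u) \le 1-\frac{1}{2d-2}$ is said to be \emph{fairly distributed}, and $\balpha$ is said to be \emph{totally irrational} if its coordinates are linearly independent over~$\mathbb{Q}$. The latter condition means that the translation~$T_{\balpha}$ of $\T^{d-1} = \R^{d-1}/\Z^{d-1}$ by $(\alpha_1,\dots,\alpha_{d-1})$ is minimal.

Berth\'e, Carton, Chevallier, Steiner and Yassawi \cite[Theorem~1.1]{BCCSY} proved that, for every totally irrational~$\balpha$, Tijdeman's algorithm yields a fairly distributed sequence~$u$ that is a bounded natural coding of~$T_{\balpha}$ (see Definition~\ref{def:coding}) with polytopal atoms. The shift generated by~$u$ is minimal and uniquely ergodic with purely discrete spectrum, and the \emph{factor complexity}~$p_u(n)$, i.e., the number of factors of length~$n$, is of order~$n^{d-1}$. They also obtained the refinement
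\begin{equation} \label{eq:slack}
D(\balpha) \le 1-\frac{1+\min_i \alpha_i}{2d-2} \qquad (d \ge 3,\ \balpha \mbox{ totally irrational});
\end{equation}
see \cite[Propositions~3.8 and~3.10]{BCCSY}. In \cite[Section~5]{BCCSY}, they ask whether the order~$n^{d-1}$ is unavoidable for fairly distributed sequences, how small the discrepancy of a sequence of linear complexity can be, and what can be said when factors are counted instead of letters.

Linear complexity is hard to obtain even if the discrepancy is only required to be finite. The problem of achieving both for an arbitrary frequency vector was stated by Berth\'e and Labb\'e \cite{BL11}. It is part of the search, going back to Rauzy \cite{Rau82}, for codings of toral translations that behave like Sturmian sequences. For $d=3$ and Lebesgue almost every~$\balpha$, the Cassaigne--Selmer continued fraction algorithm gives sequences with finite discrepancy and complexity $2n+1$ \cite{CLL22}. These are natural codings of~$T_{\balpha}$, by Pytheas Fogg and No\^us \cite{FN} and by Berth\'e, Steiner and Thuswaldner \cite{BST23}. The paper \cite{BST23} also provides codings that are balanced on factors for almost all translations of $\T^2$ and~$\T^3$. These results need an algorithm with negative second Lyapunov exponent, and experiments indicate that the classical algorithms lose this property in high dimension \cite{BST21}. To our knowledge, sequences with finite discrepancy and linear complexity were not known to exist for every~$\balpha$ when $d=3$, nor for almost every~$\balpha$ when $d$ is large.

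Our main result holds in every dimension and for every totally irrational vector.

\begin{theorem} \label{t:main}
For each $d \ge 2$, there is a constant~$K_d$ with the following property. For every totally irrational frequency vector $\balpha = (\alpha_1,\dots,\alpha_d)$ and every $\eps \in (0,1]$, there is a sequence $u \in \cA^{\N}$ such that
\begin{enumerate}
\itemsep.5ex
\item \label{i:disc} $\Delta_{\balpha}(u) \le D(\balpha)+\eps$;
\item \label{i:comp} $p_u(n) \le K_d\, n$ for all sufficiently large~$n$, and $p_u(n) \le K_d\, \eps^{-d}\, n$ for all $n \ge 1$;
\item \label{i:bal} $u$ is balanced on factors;
\item \label{i:cod} $u$ is a bounded natural coding of~$T_{\balpha}$, and the shift generated by~$u$ is minimal, uniquely ergodic and measurably conjugate to~$T_{\balpha}$, hence has purely discrete spectrum.
\end{enumerate}
In particular, by \eqref{eq:slack}, $u$ is fairly distributed if $d \ge 3$ and $\eps \le \frac{\min_i \alpha_i}{2d-2}$.
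\end{theorem}

Thus, for $d \ge 3$, the order $n^{d-1}$ in \cite[Theorem~1.1]{BCCSY} can be lowered to~$n$, and the first of the three questions above has a negative answer. (For $d=2$, the sequences of \cite{BCCSY} are Sturmian.) The order~$n$ is best possible, since natural codings of~$T_{\balpha}$ satisfy $p_u(n) \ge (d{-}1)n+1$ \cite{BB13}. Our sequences are not those of Tijdeman's algorithm, and our atoms are not polytopal. This cannot be avoided, because polytopal atoms force complexity of order~$n^{d-1}$; see \cite{Che09} and \cite[Section~4]{BCCSY}.

A standard change of coordinates gives the following consequence.

\begin{corollary} \label{c:all}
Every minimal translation of~$\T^{d-1}$, $d \ge 2$, has a bounded natural coding~$u$ on $d$~letters that is balanced on factors and satisfies $p_u(n) \le K_d\, n$ for all $n \ge 1$.
\end{corollary}

The main step towards Theorem~\ref{t:main} is an estimate that is uniform over the whole simplex, rationally dependent vectors included.

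\begin{theorem} \label{t:uniform}
For each $d \ge 2$, there is a constant~$K'_d$ such that, for every frequency vector $\balpha \in [0,1]^d$ and every $\eps \in (0,1]$, some sequence $u \in \cA^{\N}$ satisfies
\[
\Delta_{\balpha}(u) \le D(\balpha)+\eps \quad \mbox{and} \quad p_u(n) \le K'_d\, \eps^{-d}\, n \quad \mbox{for all}\ n \ge 1.
\]
\end{theorem}

This solves the existence problem of \cite{BL11}. It also shows that the infimum of~$\Delta_{\balpha}$ over the sequences of linear complexity is~$D(\balpha)$. Our last result says that this infimum need not be attained, so that one cannot take $\eps=0$ in Theorem~\ref{t:main}.

\begin{theorem} \label{t:sharp}
Let $d \ge 3$ and let $\balpha$ be a totally irrational frequency vector with
\begin{equation} \label{eq:open}
\min\{\alpha_1,\dots,\alpha_{d-2}\} > \alpha_{d-1} > \tfrac1d \quad \mbox{and} \quad (d{-}2)\,\alpha_{d-1} + \alpha_d > \tfrac{d-2}{d-1}.
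\end{equation}
Then $D(\balpha) = \frac12(1+(d{-}2)\alpha_{d-1})$, and every sequence~$u$ with $\Delta_{\balpha}(u) = D(\balpha)$ satisfies $\lim_{n\to\infty} p_u(n)/n = \infty$.
\end{theorem}

The conditions \eqref{eq:open} define an open subset of the simplex. It is nonempty, as one sees by perturbing $(a,\dots,a,1{-}(d{-}1)a)$ with $\frac1d < a < \frac{1}{d-1}$. For $d=3$, it is given by $\frac13 < \alpha_2 < \alpha_1 < \frac12$.

Let us explain the idea behind Theorems~\ref{t:main} and~\ref{t:uniform}. As in \cite{BL11,FN,BST23}, we expand~$\balpha$ into a sequence of nonnegative unimodular matrices and realize these matrices by substitutions. Our matrices come from the geometry of numbers, and each of them contracts the distance to the line~$\R\balpha$ by a fixed factor. Their entries are not bounded, which is the obstacle to linear complexity. However, by a transference theorem, the columns of each matrix lie at bounded distance from a rational hyperplane of bounded height. Writing such a column as a word is then essentially a problem on $d{-}1$ letters, and we can argue by induction on~$d$.

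\smallskip
The paper is organized as follows. Section~\ref{sec:notation} contains the definitions, a criterion for natural codings and the construction of the matrices. In Section~\ref{sec:cons}, we construct sequences of linear complexity, first with bounded and then with almost optimal discrepancy, which proves Theorem~\ref{t:uniform}. Theorem~\ref{t:main} and Corollary~\ref{c:all} are proved in Section~\ref{sec:proof}, and Theorem~\ref{t:sharp} in Section~\ref{sec:sharp}. Section~\ref{sec:comments} collects comments and questions.

\section{Notation and basic definitions} \label{sec:notation}

\subsection{Word combinatorics and symbolic dynamics}

We write $\N = \{0,1,2,\dots\}$. For a word or sequence~$u$ over~$\cA$, let $u_{[m,n)} = u_m \cdots u_{n-1}$, and let $p_u(n)$ be the number of distinct factors of length~$n$ of~$u$. For a word~$v$, we denote by~$|v|$ its length, by~$|v|_w$ the number of occurrences of the word~$w$ in~$v$, and by $\bp(v) = (|v|_i)_{i\in\cA}$ its \emph{Parikh vector}. A~sequence~$u$ is \emph{balanced on factors} if, for each nonempty word~$w$, the differences $|v|_w - |v'|_w$ are bounded as $v,v'$ range over the pairs of factors of~$u$ of equal length. The \emph{shift generated by}~$u$ is $(X_u,S)$, where $S$ is the shift map on~$\cA^{\N}$ and $X_u$ is the closure of $\{S^n u : n \in \N\}$. It is minimal if and only if every prefix of~$u$ recurs in~$u$ with bounded gaps.

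\subsubsection*{Discrepancy}
Throughout, $\|\cdot\|$ is the supremum norm and $\be_1,\dots,\be_d$ is the canonical basis of~$\R^d$. Set
\[
h(\bx) = x_1+\dots+x_d, \qquad V = \ker h, \qquad \Lambda = V \cap \Z^d, \qquad \pi_{\balpha}(\bx) = \bx - h(\bx)\,\balpha.
\]
The map $\pi_{\balpha}$ is the projection onto~$V$ along~$\balpha$. We have $\|\pi_{\balpha}(\bx)\| \le (d{+}1)\|\bx\|$ and
\[
\Delta_{\balpha}(u) = \sup_{n\in\N} \|\pi_{\balpha}(\bp(u_{[0,n)}))\|.
\]

\begin{remark} \label{r:limit}
If $\balpha^{(s)} \to \balpha$ and $u^{(s)} \to u$, then $\Delta_{\balpha}(u) \le \liminf_s \Delta_{\balpha^{(s)}}(u^{(s)})$ and, for each~$n$, $p_u(n) \le \liminf_s p_{u^{(s)}}(n)$. Indeed, each prefix of~$u$ is a prefix of~$u^{(s)}$ for large~$s$. Since $\cA^{\N}$ is compact, the infimum defining~$D(\balpha)$ is attained, and it makes no difference in \eqref{eq:Dd} whether zero frequencies are allowed.
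\end{remark}

When the discrepancy is less than~$1$, the broken line defined by~$u$ passes through all integer points that are close enough to the half line directed by~$\balpha$.

\begin{lemma} \label{l:forced}
Let $\bq \in \Z^d$ with $n = h(\bq) \ge 0$. If $\|\pi_{\balpha}(\bq)\| + \Delta_{\balpha}(u) < 1$, then $\bq = \bp(u_{[0,n)})$.
\end{lemma}

\begin{proof}
The integer vector $\bq - \bp(u_{[0,n)})$ lies in~$V$. It is therefore equal to its image by~$\pi_{\balpha}$, which has norm less than~$1$.
\end{proof}

\subsubsection*{Substitutions}
A \emph{substitution}~$\sigma$ is a morphism of free monoids that maps letters to nonempty words. Its \emph{incidence matrix}~$M$ has the columns $\bp(\sigma(j))$, so that $\bp(\sigma(w)) = M \bp(w)$. Given substitutions $\sigma_0, \sigma_1, \dots$ on~$\cA$, let $\sigma_{[k,m)} = \sigma_k \circ \dots \circ \sigma_{m-1}$. The words $\sigma_{[0,k)}(j)$, $j \in \cA$, are the \emph{blocks of level~$k$}; those of level~$0$ are the letters. We denote by $\ell_k$ and~$L_k$ the smallest and the largest length of a block of level~$k$.

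We call an integer matrix~$M$ \emph{$\kappa$-regular} if $0 < M_{ij} \le \kappa M_{ij'}$ for all $i,j,j'$.

\begin{lemma} \label{l:complexity}
Let $d \ge 2$, and suppose that the incidence matrices of all~$\sigma_k$ are $\kappa$-regular. Then $\ell_{k+1} \ge 2\ell_k$ and $L_k \le \kappa \ell_k$ for all~$k$. Suppose moreover that, for some $k$ and~$c$, we have $p_{\sigma_k(j)}(m) \le cm$ for all $j \in \cA$, $m \ge 1$. Then, for $\ell_k \le n < \ell_{k+1}$, at most
\[
\big(d^2 + 3d\kappa(c+1)\big)\, n
\]
words of length~$n$ occur in concatenations of blocks of level $k{+}1$.
\end{lemma}

\begin{proof}
The first assertion follows from $|\sigma_{[0,k+1)}(j)| = \sum_i |\sigma_k(j)|_i\, |\sigma_{[0,k)}(i)|$.

An occurrence of a word of length $n < \ell_{k+1}$ meets at most two blocks of level $k{+}1$. At most $d^2 n$ words have an occurrence that meets two of them. Let now $w$ be a factor of length~$n$ of $\sigma_{[0,k)}(\sigma_k(j))$, and set $m = \lceil n/\ell_k \rceil + 1 \le 3n/\ell_k$. Then $w$ occurs at one of the first $L_k$ positions of $\sigma_{[0,k)}(v)$, where $v$ is either a factor of~$\sigma_k(j)$ of length~$m$ or a shorter suffix of~$\sigma_k(j)$. This leaves at most $d(c{+}1)m L_k \le 3d\kappa(c{+}1)n$ possibilities for~$w$.
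\end{proof}

\subsection{Toral translations and natural codings}

Let $\balpha$ be totally irrational. We identify $V/\Lambda$ with~$\T^{d-1}$ by dropping the last coordinate. The vectors $\balpha - \be_i$ all have the same class $\bt \in V/\Lambda$, and $T_{\balpha}$ is the translation by~$\bt$. It is minimal and uniquely ergodic. We write $\Leb$ both for the Haar probability measure on $V/\Lambda$ and for the corresponding Lebesgue measure on~$V$. The next definition is that of \cite[Definitions~2.2 and~2.3]{BCCSY}, for $d$ bounded atoms.

\begin{definition}[Bounded natural coding] \label{def:coding}
A sequence $u \in \cA^{\N}$ is a \emph{bounded natural coding} of the translation by~$\bt$ if there are compact sets $P_1,\dots,P_d \subset V$, with union~$P$, and representatives $\bt_1,\dots,\bt_d \in V$ of~$\bt$ such that
\begin{enumerate}[(a)]
\itemsep.5ex
\item $P + \Lambda = V$, and $\Leb(P \cap (P{+}\bq)) = 0$ for all $\bq \in \Lambda \setminus \{\bzero\}$;
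\item each $P_i$ is the closure of its interior, $\Leb(\partial P_i) = 0$, and $\Leb(P_i \cap P_j) = 0$ for $j \ne i$;
\item $P_i + \bt_i \subset P$ for each~$i$;
\item for some $\bx \in P$ and all $n \in \N$, the point $\bx + \sum_{k<n} \bt_{u_k}$ is in the interior of~$P_{u_n}$.
\end{enumerate}
\end{definition}

We use the Gottschalk--Hedlund theorem in the following form \cite[Theorem~2.9.4]{KH95}. If $S$ is a minimal continuous map of a compact metric space and $f$ is a continuous real function whose Birkhoff sums are bounded at some point, then $f = g \circ S - g$ for a continuous function~$g$. Hence, if $X_u$ is minimal and $\Delta_{\balpha}(u) < \infty$, there is a continuous map $g: X_u \to V$, whose value at~$u$ can be prescribed, such that
\begin{equation} \label{eq:GH}
g(S^n y) = g(y) + n\balpha - \bp(y_{[0,n)}) \quad \mbox{for all}\ y \in X_u,\ n \in \N.
\end{equation}
The map $\phi = g \bmod \Lambda$ satisfies $\phi \circ S = T_{\balpha} \circ \phi$. It is onto $V/\Lambda$ because $T_{\balpha}$ is minimal.

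\begin{proposition} \label{p:criterion}
Let $\balpha$ be totally irrational and $\Delta_{\balpha}(u) < \infty$. Suppose that there are $c>0$, integers $\ell_k \to \infty$ and open neighbourhoods~$U_k$ of~$0$ in $V/\Lambda$ such that
\begin{enumerate}[\rm (i)]
\itemsep.5ex
\item $u_{[n,n+\ell_k)} = u_{[0,\ell_k)}$ for all $n \in \N$ with $n\bt \in U_k$;
\item the sets $U_k + j\bt$, $0 \le j < \ell_k$, are pairwise disjoint;
\item $\Leb(U_k) \ge c/\ell_k$.
\end{enumerate}
Then $u$ is a bounded natural coding of~$T_{\balpha}$, and $(X_u,S)$ is minimal, uniquely ergodic and measurably conjugate to~$T_{\balpha}$.
\end{proposition}

\begin{proof}
The set of $n$ with $n\bt \in U_k$ has bounded gaps, so $X_u$ is minimal by~(i). Take $g$ and~$\phi$ as above, with $g(u) = \bzero$. Let $O_m$ be the set of $x \in V/\Lambda$ such that all elements of $\phi^{-1}(x)$ have the same prefix of length~$m$. The sets $O_m$ are open, since cylinders have compact images, and they decrease to the set~$Z$ of points that have exactly one preimage.

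We first show that $\Leb(Z) = 1$. Let $0 \le j \le \ell_k - m$ and $\phi(y) \in U_k + j\bt$. Since the orbit of $S^j u$ is dense, there is $n \ge j$ with $u_{[n,n+m)} = y_{[0,m)}$ and $n\bt = \phi(S^n u) \in U_k + j\bt$. Applying~(i) to $n{-}j$ gives $y_{[0,m)} = u_{[j,j+m)}$. Hence $U_k + j\bt \subset O_m$. By (ii) and~(iii), we get $\Leb(O_m) \ge c\,(\ell_k - m)/\ell_k$ for all large~$k$. It follows that $\Leb(Z) \ge c$, and the case $j=0$ shows that $0 \in Z$. As $S$ maps $X_u$ onto itself, we have $\phi^{-1}(x{+}\bt) = S(\phi^{-1}(x))$, and thus $Z + \bt \subset Z$. Therefore $n\bt \in Z$ for all $n \in \N$, and $\Leb(Z) = 1$ by ergodicity.

Every invariant probability measure on~$X_u$ is mapped by~$\phi$ to $\Leb$, and so it is carried by $\phi^{-1}(Z)$. The restriction of~$\phi$ to this set is a homeomorphism onto~$Z$. This proves unique ergodicity and the measurable conjugacy.

Set $P_i = \{g(y) : y \in X_u,\, y_0 = i\}$ and $\bt_i = \balpha - \be_i$. We claim that
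\begin{equation} \label{eq:interior}
g(y) \ \mbox{is in the interior of}\ P_{y_0} \ \mbox{whenever}\ \phi(y) \in Z.
\end{equation}
Let $\bx_s \to g(y)$ in~$V$, and choose $y^{(s)} \in X_u$ with $g(y^{(s)}) - \bx_s \in \Lambda$. Every accumulation point of $(y^{(s)})$ is a preimage of~$\phi(y)$, so $y^{(s)} \to y$. For large~$s$, we then have $y^{(s)}_0 = y_0$ and $g(y^{(s)}) = \bx_s$, because $\Lambda$ is discrete. This proves \eqref{eq:interior}.

The sets $\partial P_i$, $P_i \cap P_j$ ($j \ne i$) and $P \cap (P{+}\bq)$ ($\bq \in \Lambda \setminus \{\bzero\}$) thus project into the complement of~$Z$, and they have measure zero. We have $P + \Lambda = V$ since $\phi$ is onto, and (c) follows from \eqref{eq:GH}. Applying \eqref{eq:interior} to $y = S^n u$ gives~(d) with $\bx = \bzero$. Finally, the interior points $g(S^n u)$ with $u_n = i$ are dense in~$P_i$.
\end{proof}

\subsection{Construction of unimodular matrices} \label{subsec:matrices}

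The following proposition plays the role of one step of a continued fraction algorithm. It is essential that the constants do not depend on~$\balpha$.

\begin{proposition} \label{p:matrix}
Let $d \ge 2$. There is a constant $\kappa = \kappa(d)$ and, for each $\eta > 0$, a constant $R = R(d,\eta)$ such that, for every totally irrational frequency vector~$\balpha$, some matrix $M \in \GL_d(\Z)$ has the following properties:
\begin{enumerate}[\rm (a)]
\itemsep.5ex
\item $M$ is $\kappa$-regular;
\item the coordinates of $M^{-1}\balpha$ are positive;
\item $\|\pi_{\balpha}(M\be_j)\| \le \eta$ for all~$j$;
\item there is $\bxi \in \Z^d \setminus \{\bzero\}$ with $\|\bxi\| \le R$ and $|\langle \bxi, M\be_j \rangle| \le R$ for all~$j$.
\end{enumerate}
\end{proposition}

For a (full rank) lattice $\Gamma \subset \R^d$, let $\mu_i(\Gamma)$ be the least~$r$ such that $\Gamma$ contains $i$ linearly independent vectors of norm at most~$r$. Mahler's transference theorem \cite[Chapter~VIII, Theorem~VI]{Cas59} provides a constant $\gamma = \gamma(d) \ge 1$ such that, for every~$\Gamma$, there is a nonzero linear form~$f$ with
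\begin{equation} \label{eq:mahler}
f(\Gamma) \subset \Z \quad \mbox{and} \quad |f(\bx)| \le \gamma\, \|\bx\| / \mu_d(\Gamma) \quad \mbox{for all}\ \bx \in \R^d.
\end{equation}
We also need two lemmas. The first one is a variant of a lemma of Davenport \cite{Dav}, and we prove it in the form that we use.

\begin{lemma} \label{l:davenport}
For each $d \ge 1$, there is a compact set $\cG_d \subset \GL_d(\R)$ such that every lattice $\Gamma \subset \R^d$ can be written as $\Gamma = AG\Z^d$, where $G \in \cG_d$ and $A$ is a diagonal matrix with diagonal entries in $[2^{1-d}\mu_1(\Gamma), 2^{d-1}\mu_d(\Gamma)]$.
\end{lemma}

\begin{proof}
We use induction on~$d$, the case $d=1$ being clear. Let $\mu = \mu_1(\Gamma)$. A permutation of the coordinates only permutes the diagonal entries of~$A$ and the rows of~$G$. We may therefore assume that $\Gamma$ contains a vector $\bw = (\mu,\bw')$ with $\bw' \in \R^{d-1}$, $\|\bw'\| \le \mu$. Then $\Gamma \cap \R\bw = \Z\bw$. The linear map $(x_1,\bx') \mapsto \bx' - (x_1/\mu)\bw'$ has kernel $\R\bw$ and norm at most~$2$. It maps $\Gamma$ onto a lattice $\Gamma' \subset \R^{d-1}$ with $\mu_{d-1}(\Gamma') \le 2\mu_d(\Gamma)$. Each $\bx' \in \Gamma'$ has a preimage $(0,\bx') + t\bw \in \Gamma$ with $|t| \le \frac12$, whence $\mu_1(\Gamma') \ge \mu/2$.

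By induction, $\Gamma' = A'G'\Z^{d-1}$, where $G' \in \cG_{d-1}$ and the diagonal entries of~$A'$ lie in $[2^{1-d}\mu, 2^{d-1}\mu_d(\Gamma)]$. The vector~$\bw$ and preimages as above of the columns of $A'G'$ form a basis of~$\Gamma$. For some row vector~$\bs$ with $\|\bs\| \le \frac12$, the matrix of this basis is
\[
\begin{pmatrix} \mu & \mu\bs \\ \bw' & A'G' + \bw'\bs \end{pmatrix}
= \begin{pmatrix} \mu & 0 \\ 0 & A' \end{pmatrix}
\begin{pmatrix} 1 & 0 \\ (A')^{-1}\bw' & G' \end{pmatrix}
\begin{pmatrix} 1 & \bs \\ 0 & I \end{pmatrix}.
\]
Since $\|(A')^{-1}\bw'\| \le 2^{d-1}$, the product of the last two matrices lies in a compact subset of $\GL_d(\R)$ that depends only on~$d$.
\end{proof}

The second lemma rests on the usual subdivision of a rational cone into unimodular cones, as in \cite[Section~2.6]{Ful93}.

\begin{lemma} \label{l:positive}
There is $c = c(d) \ge 1$ such that, for each $G \in \cG_d$, there is $E \in \GL_d(\Z)$ for which all entries of $GE$ lie in $[-c,c]$, those of its last row lie in $[1/c,c]$, and $(GE)^{-1}\be_d \in \R_{\ge0}^d$.
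\end{lemma}

\begin{proof}
A cone generated by linearly independent vectors $\bv_1,\dots,\bv_d \in \Z^d$ is a finite union of cones $E\R_{\ge0}^d$ with $E \in \GL_d(\Z)$. Indeed, if $|\det(\bv_1,\dots,\bv_d)| > 1$, there is a nonzero integer vector $\bv = \sum_i t_i \bv_i$ with $0 \le t_i < 1$. The cone is the union of the cones obtained by replacing one~$\bv_i$ with $t_i > 0$ by~$\bv$. Such a replacement multiplies the determinant by~$t_i$, so we can conclude by induction on its absolute value.

Fix $G_0 \in \cG_d$. The linear form $\bx \mapsto (G_0\bx)_d$ takes the value~$1$ at $G_0^{-1}\be_d$. Hence there is a cone as above that contains $G_0^{-1}\be_d$ in its interior and on whose generators this form is positive. Write it as a finite union of cones $E\R_{\ge0}^d$. For each of these matrices~$E$, the last row of $G_0E$ is positive. For all $G$ in a small neighbourhood of~$G_0$, the vector $G^{-1}\be_d$ lies in one of the cones $E\R_{\ge0}^d$, and the bounds on the entries of~$GE$ hold with a constant that depends only on~$G_0$. Finitely many such neighbourhoods cover~$\cG_d$.
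\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:matrix}]
Let $c$ be as in Lemma~\ref{l:positive}. We may assume that $\eta \le 1/(4c^2)$. Set $\rho = \eta/(2^{d-1}cd)$, $R = \gamma/\rho$ and $\kappa = 2c^2$. For $H \ge 1$, consider the linear automorphism
\[
\Phi_H(\bx) = \Big(\frac{\pi_{\balpha}(\bx)_1}{\rho}, \dots, \frac{\pi_{\balpha}(\bx)_{d-1}}{\rho}, \frac{h(\bx)}{H}\Big)
\]
of~$\R^d$. It satisfies $\|\Phi_H(\be_i)\| \le 1/\rho$ and $\Phi_H(\balpha) = \be_d/H$.

The function $\mu(H) = \mu_d(\Phi_H(\Z^d))$ is continuous. We have $\mu(1) \ge 1$, because $h$ cannot vanish on $d$ linearly independent integer vectors. Whenever $\mu(H) \ge 1$, \eqref{eq:mahler} gives $\bxi \in \Z^d \setminus \{\bzero\}$ with
\begin{equation} \label{eq:xi}
|\langle \bxi, \bx \rangle| \le \gamma\, \|\Phi_H(\bx)\| \quad \mbox{for all}\ \bx \in \R^d.
\end{equation}
In particular, $\|\bxi\| \le R$ and $|\langle \bxi, \balpha \rangle| \le \gamma/H$. As $\balpha$ is totally irrational, this is impossible for large~$H$. We can thus fix $H \ge 1$ with $\mu(H) = 1$, together with $\bxi$ as in \eqref{eq:xi}.

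By Lemmas~\ref{l:davenport} and~\ref{l:positive}, we have $\Phi_H(\Z^d) = AGE\,\Z^d$, where $A$ is diagonal with diagonal entries in $(0,2^{d-1}]$ and $GE$ is as in Lemma~\ref{l:positive}. Let $M = \Phi_H^{-1}AGE$. Then $M \in \GL_d(\Z)$ and
\[
\|\Phi_H(M\be_j)\| \le 2^{d-1}c \quad \mbox{for all}\ j.
\]
Together with \eqref{eq:xi}, this gives~(d). It also gives~(c), since the first $d{-}1$ coordinates of $\pi_{\balpha}(M\be_j) \in V$ are at most $\eta/d$ in absolute value. The vector $M^{-1}\balpha$ is a positive multiple of $(GE)^{-1}\be_d$. Its coordinates are nonnegative and rationally independent, so (b) holds.

It remains to prove~(a). The numbers $h_j = h(M\be_j) = H A_{dd}\, (GE)_{dj}$ are positive, and $h_j \le c^2 h_{j'}$ for all $j,j'$. By~(c), we have $|M_{ij} - h_j\alpha_i| \le \eta \le \frac14$, so the integers $M_{ij}$ are nonnegative. Fix~$i$. The $i$-th row of~$M$ is not zero, hence $h_j\alpha_i \ge \frac34$ for some~$j$, and therefore $h_j\alpha_i \ge \frac{3}{4c^2} \ge 3\eta$ for all~$j$. It follows that $\frac23 h_j\alpha_i \le M_{ij} \le \frac43 h_j\alpha_i$ for all~$j$, which implies~(a).
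\end{proof}

We now iterate Proposition~\ref{p:matrix}. Let $\balpha^{(0)} = \balpha$ be totally irrational, and let $\eta_0, \eta_1, \dots$ be positive numbers. Given~$\balpha^{(k)}$, let $M_k$ be a matrix provided by the proposition for $\balpha^{(k)}$ and~$\eta_k$, and let $\balpha^{(k+1)}$ be the frequency vector proportional to $M_k^{-1}\balpha^{(k)}$. It is again totally irrational. We call $(\balpha^{(k)},M_k)_{k\in\N}$ an \emph{expansion of~$\balpha$ with parameters~$(\eta_k)$}, and we write $\pi_k = \pi_{\balpha^{(k)}}$. Since $\pi_k(M_k\balpha^{(k+1)}) = \bzero$, property~(c) gives, for all $\bx \in \R^d$,
\begin{equation} \label{eq:contraction}
\pi_k(M_k\bx) = \pi_k(M_k\,\pi_{k+1}(\bx)) \quad \mbox{and} \quad \|\pi_k(M_k\bx)\| \le d\eta_k\, \|\pi_{k+1}(\bx)\|.
\end{equation}

\section{Two constructions of sequences with linear complexity} \label{sec:cons}

\subsection{Strategy}

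In Section~\ref{subsec:bounded}, we realize the matrices of an expansion by substitutions whose images have bounded discrepancy and linear complexity. These images are built from sequences on $d{-}1$ letters, whose frequencies we do not control. For this reason, the statement proved by induction has to cover all frequency vectors with the same constant. The resulting discrepancy is bounded, but it may be large. In Section~\ref{subsec:optimal}, we rescale the broken line of such a sequence to obtain a fine approximation of the line~$\R\balpha$, and we follow this approximation as well as possible.

\subsection{Sequences with bounded discrepancy} \label{subsec:bounded}

\begin{proposition} \label{p:bounded}
For each $d \ge 1$, there is a constant $C_d \ge 1$ such that, for every frequency vector $\balpha \in [0,1]^d$, some sequence $u \in \{1,\dots,d\}^{\N}$ satisfies $\Delta_{\balpha}(u) \le C_d$ and $p_u(n) \le C_d\, n$ for all $n \ge 1$.
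\end{proposition}

The induction hypothesis enters through the following lemma.

\begin{lemma} \label{l:hyperplane}
Let $d \ge 2$ and $R \ge 1$, and assume that Proposition~\ref{p:bounded} holds for $d{-}1$. Then there is $C = C(d,R)$ with the following property. If $\bb \in \N^d$ and $\bxi \in \Z^d \setminus \{\bzero\}$ satisfy $\|\bxi\| \le R$ and $|\langle \bxi, \bb \rangle| \le R$, then there is a word~$w$ with $\bp(w) = \bb$ such that $p_w(n) \le Cn$ for all $n \ge 1$ and the Parikh vector of each prefix of~$w$ is within distance~$C$ of the segment $[\bzero,\bb]$.
\end{lemma}

\begin{proof}
The implied constants below depend only on $d$ and~$R$. We may assume that $\langle \bxi, \bb \rangle \ge 0$. Decrease continuously, one after the other, the coordinates~$b_i$ with $\xi_i \ge 1$, keeping them nonnegative, until the scalar product with~$\bxi$ vanishes. This yields a point~$\bb'$ of the cone
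\[
\mathcal{C} = \{\bx \in \R_{\ge0}^d : \langle \bxi, \bx \rangle = 0\}
\]
with $\|\bb - \bb'\| \le R$. If $\bb' = \bzero$, any word with Parikh vector~$\bb$ has bounded length and is suitable. Assume that $\bb' \ne \bzero$.

The cone~$\mathcal{C}$ is generated by the vectors~$\be_i$ with $\xi_i = 0$ and the vectors $\xi_i\be_j - \xi_j\be_i$ with $\xi_i > 0 > \xi_j$. These are nonzero elements of~$\N^d$ with coordinate sum at most~$2R$. Since $\mathcal{C}$ lies in a hyperplane, Carath\'eodory's theorem allows us to write
\[
\bb' = T \sum_{k=1}^{d-1} \beta_k \bv_k,
\]
where $T > 0$, $\bbeta \in [0,1]^{d-1}$ is a frequency vector, and the~$\bv_k$ are (not necessarily distinct) generators. Let $z \in \{1,\dots,d{-}1\}^{\N}$ be given by Proposition~\ref{p:bounded} for~$\bbeta$. Choose a substitution~$\tau$ with $\bp(\tau(k)) = \bv_k$ for $1 \le k < d$, and set $w' = \tau(z_{[0,\lfloor T \rfloor)})$.

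A factor of length~$n$ of~$\tau(z)$ occurs at one of the first $2R$ positions in the image of a factor of length~$n$ of~$z$. Hence $p_{w'}(n) \le 2RC_{d-1}n$. For integers $0 \le m \le T$, we have
\[
\bp(\tau(z_{[0,m)})) = m \sum_{k=1}^{d-1} \beta_k \bv_k + O(1) = \frac{m}{T}\, \bb' + O(1) = \frac{m}{T}\, \bb + O(1).
\]
Thus the Parikh vectors of all prefixes of~$w'$ are within distance $O(1)$ of $[\bzero,\bb]$. As $\|\bb'/T\| \le R$, we also have $\bp(w') = \bb + O(1)$. By deleting or appending $O(1)$ letters, we turn $w'$ into a word~$w$ with $\bp(w) = \bb$. Each of these operations creates at most $n$ new factors of length~$n$, and each new prefix has its Parikh vector within distance~$1$ of that of an old one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:bounded}]
The case $d=1$ is trivial. Let $d \ge 2$ and assume the result for $d{-}1$. Totally irrational vectors are dense in the simplex. By Remark~\ref{r:limit} and compactness, it is enough to treat them, with a constant that depends only on~$d$.

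Take an expansion of~$\balpha$ with parameters $\eta_k = \frac{1}{2d}$, and let $R = R(d,\frac{1}{2d})$. By Proposition~\ref{p:matrix}~(d), Lemma~\ref{l:hyperplane} applies to each column $\bb = M_k\be_j$; call the resulting word~$\sigma_k(j)$. Then $\sigma_k$ is a substitution with incidence matrix~$M_k$, and $p_{\sigma_k(j)}(n) \le Cn$ with $C = C(d,R)$. By Proposition~\ref{p:matrix}~(c), every prefix~$w$ of~$\sigma_k(j)$ satisfies
\[
\|\pi_k(\bp(w))\| \le C' := 1 + (d{+}1)C.
\]

We claim that $\|\pi_k(\bp(v))\| \le 2C'$ for each prefix~$v$ of $\sigma_{[k,m)}(j)$, $k < m$. This is clear for $k = m{-}1$. For smaller~$k$, write $v = \sigma_k(v')\,w$, where $v'$ is a prefix of $\sigma_{[k+1,m)}(j)$ and $w$ is a prefix of some~$\sigma_k(i)$. Then \eqref{eq:contraction} and downward induction on~$k$ give
\[
\|\pi_k(\bp(v))\| \le \tfrac12 \|\pi_{k+1}(\bp(v'))\| + C' \le 2C'.
\]

The lengths of the words $\sigma_{[0,m)}(1)$ tend to infinity, so there is a sequence~$u$ each of whose prefixes is a prefix of infinitely many of them. By the claim, $\Delta_{\balpha}(u) \le 2C'$. Given $n \ge 1$, choose $k$ with $\ell_k \le n < \ell_{k+1}$. Each factor of~$u$ occurs in a concatenation of blocks of level $k{+}1$, so Lemma~\ref{l:complexity} gives $p_u(n) \le (d^2 + 3d\kappa(C{+}1))\, n$.
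\end{proof}

\subsection{Sequences with almost optimal discrepancy} \label{subsec:optimal}

Among the sequences that stay close to a given path, we select the lexicographically smallest one. As for lexicographically least geodesics in a graph, each piece of this sequence is then determined by its endpoints and by the constraints between them.

\begin{proof}[Proof of Theorem~\ref{t:uniform}]
Let $z$ be given by Proposition~\ref{p:bounded} for~$\balpha$. Set
\[
Q = \lceil 2C_d/\eps \rceil \le 3C_d/\eps \quad \mbox{and} \quad \by_n = \tfrac1Q\, \bp(z_{[0,Qn)}).
\]
Then $h(\by_n) = n$ and $\|\by_n - n\balpha\| \le \eps/2$. Call a sequence $v \in \cA^{\N}$ \emph{admissible} if
\[
\|\bp(v_{[0,n)}) - \by_n\| \le D(\balpha) + \eps/2 \quad \mbox{for all}\ n \in \N.
\]
The admissible sequences form a closed set, which contains the sequences of discrepancy~$D(\balpha)$ and so is not empty. Let $u$ be its lexicographically smallest element. Clearly $\Delta_{\balpha}(u) \le D(\balpha) + \eps$.

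Put $\bs_m = \bp(u_{[0,m)}) - \by_m$ and fix $n \ge 1$. We claim that $u_{[m,m+n)}$ is determined by the triple
\begin{equation} \label{eq:triple}
\big(z_{[Qm,Q(m+n))},\ \bs_m,\ \bs_{m+n}\big).
\end{equation}
Suppose that $m$ and~$m'$ give the same triple and that $u_{[m',m'+n)}$ is lexicographically smaller than $u_{[m,m+n)}$. Let $v$ be obtained from~$u$ by writing the former word in the place of the latter. For $0 \le j \le n$, we have $\by_{m+j} - \by_m = \by_{m'+j} - \by_{m'}$, and hence $\bp(v_{[0,m+j)}) - \by_{m+j} = \bs_{m'+j}$. Since $\bs_{m'+n} = \bs_{m+n}$, we have $\bp(v_{[0,k)}) - \by_k = \bs_k$ for $k \ge m{+}n$, as well as for $k \le m$. Thus $v$ is admissible and smaller than~$u$, a contradiction.

It remains to count the triples \eqref{eq:triple}. There are at most $C_d Qn$ choices for the first entry. The vectors~$\bs_m$ lie in $V \cap \frac1Q\Z^d$ and have norm at most~$\frac32$ by \eqref{eq:Dd}, so there are at most $(4Q)^{d-1}$ choices for the second entry. The first two entries determine the third one modulo~$\Z^d$, which leaves at most $4^{d-1}$ choices. Therefore,
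\[
p_u(n) \le 16^{d-1} C_d\, Q^d\, n \le 16^{d-1} C_d\, (3C_d)^d\, \eps^{-d}\, n. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:main}} \label{sec:proof}

Theorem~\ref{t:uniform} gives no dynamical information on its sequences. We therefore run through an expansion of~$\balpha$ once more, taking now prefixes of these sequences as the images of the substitutions. The discrepancy is then less than~$1$ at every level, and Lemma~\ref{l:forced} provides the open sets needed in Proposition~\ref{p:criterion}. The idea of deducing discrete spectrum from the fact that a broken line contains all integer points projecting into an open set appears in \cite{AM20,FN}; see also \cite{BST23} for substitutions tailored to given matrices.

\subsection{Construction of the sequence}

Let $\delta = \frac{1}{6d}$. By \eqref{eq:Dd}, we have $D(\bbeta) \le 1 - 3\delta$ for every frequency vector $\bbeta \in [0,1]^d$. Set $\eps_0 = \eps\delta$ and $\eps_k = \delta$ for $k \ge 1$, and take an expansion of~$\balpha$ with parameters $\eta_k = \eps_k/d$. By Theorem~\ref{t:uniform}, there are sequences~$z^{(k)}$ with
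\begin{equation} \label{eq:zk}
\Delta_{\balpha^{(k)}}(z^{(k)}) \le D(\balpha^{(k)}) + \eps_k \quad \mbox{and} \quad p_{z^{(k)}}(n) \le K'_d\, \eps_k^{-d}\, n \quad (n \ge 1).
\end{equation}
Let $\sigma_k(j)$ be the prefix of~$z^{(k)}$ of length $h(M_k\be_j)$. Since $\eta_k + D(\balpha^{(k)}) + \eps_k < 1$, Lemma~\ref{l:forced} shows that the incidence matrix of~$\sigma_k$ is~$M_k$.

Let $a_m$ be the first letter of~$z^{(m)}$. Then $\sigma_m(a_{m+1})$ begins with~$a_m$. For fixed~$k$, the words $\sigma_{[k,m)}(a_m)$, $m > k$, are thus longer and longer prefixes of a sequence~$u^{(k)}$. We set $u = u^{(0)}$, so that
\[
u = \sigma_{[0,k)}(u^{(k)}) \quad \mbox{for all}\ k.
\]
We call the integers $|\sigma_{[0,k)}(u^{(k)}_{[0,m)})|$, $m \in \N$, the \emph{cutting points of level~$k$}. For $k \ge 1$, all blocks of level~$k$ are prefixes of $\sigma_{[0,k-1)}(z^{(k-1)})$. Hence
\begin{equation} \label{eq:prefix}
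u_{[n,n+\ell_k)} = u_{[0,\ell_k)} \quad \mbox{for every cutting point $n$ of level}\ k \ge 1.
\end{equation}

\begin{lemma} \label{l:levels}
For all $k \in \N$, we have $\Delta_{\balpha^{(k)}}(u^{(k)}) \le D(\balpha^{(k)}) + 2\eps_k \le 1 - \delta$.
\end{lemma}

\begin{proof}
We show by downward induction on $k < m$ that $\|\pi_k(\bp(v))\| \le D(\balpha^{(k)}) + 2\eps_k$ for each prefix~$v$ of $\sigma_{[k,m)}(a_m)$. For $k = m{-}1$, this follows from \eqref{eq:zk}. For smaller~$k$, write $v = \sigma_k(v')\,w$, where $v'$ is a prefix of $\sigma_{[k+1,m)}(a_m)$ and $w$ is a prefix of~$z^{(k)}$. Then $\|\pi_{k+1}(\bp(v'))\| \le 1$ by induction, and \eqref{eq:contraction} and \eqref{eq:zk} give $\|\pi_k(\bp(v))\| \le d\eta_k + D(\balpha^{(k)}) + \eps_k$.
\end{proof}

Since $2\eps_0 \le \eps$, the case $k=0$ proves assertion~(\ref{i:disc}).

\subsection{Upper bound for the factor complexity}

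The words~$\sigma_k(j)$ are prefixes of~$z^{(k)}$. By \eqref{eq:zk} and Lemma~\ref{l:complexity},
\[
p_u(n) \le \big(d^2 + 3d\kappa\,(K'_d\, \eps_k^{-d} + 1)\big)\, n \quad \mbox{for}\ \ell_k \le n < \ell_{k+1}.
\]
Recall that $\kappa$ depends only on~$d$, and set $K_d = d^2 + 3d\kappa\,(K'_d\, \delta^{-d} + 1)$. Then $p_u(n) \le K_d\, n$ for $n \ge \ell_1$, and $p_u(n) \le K_d\, \eps^{-d} n$ for all $n \ge 1$. This is assertion~(\ref{i:comp}).

\subsection{Balance on factors}

The argument is the usual one for substitutions whose images have a common prefix; compare \cite[Corollary~5.5]{BCD21} and \cite{EPS26}. Let $w$ be a nonempty word, and fix $k \ge 1$ with $\ell_k \ge |w|$. By \eqref{eq:prefix}, every block in the decomposition $u = \sigma_{[0,k)}(u^{(k)})$ is followed by the same word of length~$\ell_k$. The number~$c_j$ of occurrences of~$w$ in~$u$ that start within a given block $\sigma_{[0,k)}(j)$ of this decomposition therefore depends only on~$j$.

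Let $F(n)$ be the number of occurrences of~$w$ in~$u$ that start before position~$n$, and let $n_m = |\sigma_{[0,k)}(u^{(k)}_{[0,m)})|$. By Lemma~\ref{l:levels},
\[
F(n_m) = m \sum_{j\in\cA} c_j\, \alpha^{(k)}_j + O(1) \quad \mbox{and} \quad n_m = m \sum_{j\in\cA} |\sigma_{[0,k)}(j)|\, \alpha^{(k)}_j + O(1),
\]
uniformly in~$m$. As $n_{m+1} - n_m \le L_k$, there is a number~$\nu$ with $F(n) = \nu n + O(1)$ for all~$n$. Hence $|v|_w = \nu |v| + O(1)$ for all factors~$v$ of~$u$, which proves assertion~(\ref{i:bal}).

\subsection{End of the proof of Theorem~\ref{t:main}}

We check the hypotheses of Proposition~\ref{p:criterion}. Fix $k \ge 1$ and let $N = M_0 \cdots M_{k-1} \in \GL_d(\Z)$. We have $N\balpha^{(k)} = \lambda\balpha$, where $\lambda = h(N\balpha^{(k)})$ is a convex combination of the lengths of the blocks of level~$k$. In particular, $0 < \lambda \le L_k \le \kappa\ell_k$. Define
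\[
\Psi:\, V \to V, \quad \bx \mapsto \pi_0(N\bx).
\]
By \eqref{eq:contraction}, we have $\pi_0 \circ N = \Psi \circ \pi_k$ and $\|\Psi(\bx)\| \le \|\bx\|$ for $\bx \in V$. Complete a basis of~$V$ by~$\balpha^{(k)}$ on the one hand, and by~$\balpha$ on the other hand. The two bases of~$\R^d$ have the same determinant, since $\balpha - \balpha^{(k)} \in V$. The matrix of~$N$ from the first to the second one is block triangular, with diagonal blocks $\Psi$ and~$\lambda$. Hence $|\det \Psi| = 1/\lambda$.

Let $B = \{\bx \in V : \|\bx\| < \delta\}$, and let $U_k$ be the image of~$\Psi(B)$ in $V/\Lambda$. This is an open neighbourhood of~$0$. Since $\Psi(B) \subset B$ and $\delta < \frac12$, the projection to $V/\Lambda$ is injective on~$\Psi(B)$. Thus
\[
\Leb(U_k) = \frac{\Leb(B)}{\lambda} \ge \frac{\Leb(B)}{\kappa\,\ell_k},
\]
which is hypothesis~(iii).

We claim that every $n \in \N$ with $n\bt \in U_k$ is a cutting point of level~$k$. Indeed, there is $\bq \in \Z^d$ with $h(\bq) = n$ and $-\pi_0(\bq) = n\balpha - \bq \in \Psi(B)$. The integer vector $\bq' = N^{-1}\bq$ satisfies $\Psi(\pi_k(\bq')) = \pi_0(\bq)$, so $\|\pi_k(\bq')\| < \delta$. Choose the sign so that $m = h(\pm\bq') \ge 0$. Lemmas~\ref{l:forced} and~\ref{l:levels} give $\pm\bq' = \bp(u^{(k)}_{[0,m)})$. Applying $h \circ N$, we obtain $\pm n = |\sigma_{[0,k)}(u^{(k)}_{[0,m)})|$. Since $n \ge 0$, the claim follows.

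Hypothesis~(i) is now a consequence of \eqref{eq:prefix}. If $U_k + j\bt$ and $U_k + j'\bt$ meet, with $0 \le j,j' < \ell_k$, then their intersection is open and contains $n\bt$ for some $n \ge \ell_k$. Both $n{-}j$ and $n{-}j'$ are then cutting points of level~$k$. Distinct cutting points differ by at least~$\ell_k$, so $j = j'$, and (ii) holds. Proposition~\ref{p:criterion} yields assertion~(\ref{i:cod}), and Theorem~\ref{t:main} is proved. \qed

\begin{proof}[Proof of Corollary~\ref{c:all}]
Consider a minimal translation by $\bbeta \in (0,1)^{d-1}$. After permuting the coordinates, we have $\beta_1 < \dots < \beta_{d-1}$. Then
\[
\balpha = (\beta_1,\, \beta_2{-}\beta_1,\, \dots,\, \beta_{d-1}{-}\beta_{d-2},\, 1{-}\beta_{d-1})
\]
is a totally irrational frequency vector, and an element of $\GL_{d-1}(\Z)$ conjugates $T_{\balpha}$ to the translation by~$\bbeta$. Definition~\ref{def:coding} is invariant under such changes of coordinates, so it suffices to apply Theorem~\ref{t:main} with $\eps = 1$.
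\end{proof}

\section{Proof of Theorem~\ref{t:sharp}} \label{sec:sharp}

Let $\balpha$ be as in Theorem~\ref{t:sharp}, and set $\theta = (d{-}2)\alpha_{d-1}$ and $C = \frac12(1+\theta)$. By \eqref{eq:open}, we have $\alpha_d < \frac1d < \alpha_{d-1}$ and
\begin{equation} \label{eq:theta1}
\alpha_i \le 1 - \theta - \alpha_d < \tfrac{1}{d-1} \quad \mbox{for all}\ i \in \cA.
\end{equation}
Since $\frac{d-3}{d-1} < \frac{d-2}{d} < \theta$, it follows that
\begin{equation} \label{eq:theta2}
1 - \tfrac1d < C < 1, \qquad (d{-}3)\,\alpha_i < \theta < (d{-}2)\,\alpha_i < 1 \quad \mbox{for}\ 1 \le i \le d{-}2.
\end{equation}
We prove in Section~\ref{subsec:upper} that $D(\balpha) \le C$, and in Section~\ref{subsec:lower} that $\Delta_{\balpha}(u) \le C$ implies $p_u(n)/n \to \infty$. Theorem~\ref{t:uniform} then excludes $D(\balpha) < C$, and Theorem~\ref{t:sharp} follows.

\subsection{Upper bound for the optimal discrepancy} \label{subsec:upper}

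We use the classical earliest deadline rule, on which the algorithm of \cite{Tij80} is also based. Let
\[
a_i(n) = \lceil n\alpha_i - C \rceil \quad \mbox{and} \quad b_i(n) = \lfloor n\alpha_i + C \rfloor.
\]
We need a sequence~$u$ with $a_i(n) \le |u_{[0,n)}|_i \le b_i(n)$ for all $i$ and~$n$. From $d(1{-}C) < 1$, we get
\begin{equation} \label{eq:sums}
\sum_{i\in\cA} a_i(n) \le n \le \sum_{i\in\cA} b_i(n).
\end{equation}
A \emph{task} is a pair $(i,r)$ with $i \in \cA$ and $r$ a positive integer. Its \emph{deadline} is the least~$n$ with $r \le a_i(n)$, and it is \emph{available} at step~$n$ if $r \le b_i(n{+}1)$. At each step $n = 0,1,\dots$, we perform a task $(i,r)$ with smallest deadline among the available tasks that have not yet been performed, and we set $u_n = i$. Such a task exists by \eqref{eq:sums}, and we have $|u_{[0,n)}|_i \le b_i(n)$ by construction. It remains to see that each task with deadline at most~$n$ is performed before step~$n$.

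Suppose that some task violates this. Let $m \in \{0,\dots,n\}$ be minimal such that the tasks performed at the steps $m,\dots,n{-}1$ all have deadline at most~$n$, and put $l = n - m$. These $l$ tasks and the missed one satisfy $b_i(m) < r \le a_i(n)$. Indeed, if $m > 0$, none of them was available at step $m{-}1$, where a task with a later deadline was chosen; if $m = 0$, then $b_i(m) = 0$. With $c_i = a_i(n) - b_i(m)$ and $I = \{i : c_i \ge 1\}$, we obtain
\begin{equation} \label{eq:overload}
\sum_{i\in I} c_i \ge l+1, \quad \mbox{while} \quad c_i < l\alpha_i + 1 - \theta \quad \mbox{for all}\ i.
\end{equation}
In particular $I \ne \emptyset$, and $I \ne \cA$ by \eqref{eq:sums}.

If $l \le d{-}2$, then $c_i \le 1$ for all~$i$. Moreover, $i \in I$ implies $l\alpha_i > \theta$, and hence $l = d{-}2$ and $i \le d{-}2$ by \eqref{eq:theta2}. Thus $\sum_{i\in I} c_i \le l$. If $l \ge d{-}1$, we use that $I \ne \cA$ and that $\alpha_d$ is the smallest coordinate. By \eqref{eq:theta1},
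\[
\sum_{i\in I} c_i \le l\,(1-\alpha_d) + (d{-}1)(1-\theta) \le l + (d{-}1)(1-\theta-\alpha_d) < l+1.
\]
Both cases contradict \eqref{eq:overload}, so $D(\balpha) \le C$.

\subsection{Lower bound for the factor complexity} \label{subsec:lower}

We show that the bound $\Delta_{\balpha}(u) \le C$ forces the coding to separate the two sides of a piece of hyperplane, and we then count factors in the spirit of \cite[Theorem~4.3]{BCCSY}.

Let $\Delta_{\balpha}(u) \le C$, let $Y \subset X_u$ be a minimal subshift, and fix $v \in Y$. Write $v = \lim_s S^{n_s}u$, where we may assume that $n_s\balpha - \bp(u_{[0,n_s)})$ converges to some $\bx \in V$. Then $\|\bx + n\balpha - \bp(v_{[0,n)})\| \le C$ for all~$n$. Hence there is a continuous map $g = (g_1,\dots,g_d): Y \to V$ that satisfies \eqref{eq:GH} and $g(v) = \bx$, and this map takes its values in $[-C,C]^d$. As before, $\phi = (g_1,\dots,g_{d-1}) \bmod \Z^{d-1}$ maps $Y$ onto $\T^{d-1} = \T^{d-2} \times \T$.

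By \eqref{eq:theta2}, the intervals $J_i = (C - (d{-}2)\alpha_i,\, 1 - C)$, $1 \le i \le d{-}2$, are nonempty and contained in $(C{-}1, 1{-}C)$. Let $J$ be the image of $J_1 \times \dots \times J_{d-2}$ in~$\T^{d-2}$. We claim that
\begin{equation} \label{eq:wall}
g_{d-1}(y) \in [-C, 1{-}C] \quad \mbox{for all}\ y \in Y\ \mbox{with}\ \phi(y) \in J \times \T.
\end{equation}
Indeed, for $i \le d{-}2$, we have $g_i(y) \in (J_i + \Z) \cap [-C,C] = J_i$, and thus $g_i(y) + (d{-}2)\alpha_i > C$. As $g_i(S^{d-2}y) \le C$, the letter~$i$ occurs in $y_{[0,d-2)}$. This word then has no room for the letter $d{-}1$, so $g_{d-1}(y) + \theta = g_{d-1}(S^{d-2}y) \le C$. Since $C - \theta = 1 - C$, this proves \eqref{eq:wall}.

Let $F \subset \T^{d-2}$ be a finite set. For $x \in F$, let
\[
E_n(x) = \{0 \le j < n : x + j\,(\alpha_1,\dots,\alpha_{d-2}) \in J\}.
\]
By equidistribution, $\card E_n(x) \ge cn$ for all $x \in F$ and all large~$n$, where $c > 0$ is half the measure of~$J$. The points $-C - j\alpha_{d-1} \bmod 1$, $j \in E_n(x)$, are distinct and cut~$\T$ into at least $cn$ open arcs. For each $x \in F$ and each of these arcs~$W$, choose a sequence $y \in Y$ with $\phi(y) \in \{x\} \times W$.

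We show that, for large~$n$, the chosen sequences have distinct prefixes of length~$n$. For sequences attached to different points of~$F$, this follows from the uniform continuity of~$\phi$. Let $y,y'$ be attached to the same~$x$ and to different arcs, and suppose that $y_{[0,n)} = y'_{[0,n)}$. For some $j \in E_n(x)$, a point of $-C - j\alpha_{d-1} + \Z$ lies strictly between $g_{d-1}(y)$ and $g_{d-1}(y')$. By \eqref{eq:GH}, a point of $-C + \Z$ then lies strictly between $g_{d-1}(S^j y)$ and $g_{d-1}(S^j y')$. This is impossible, because both numbers belong to $[-C,1{-}C]$ by \eqref{eq:wall}.

Therefore $p_u(n) \ge cn \card F$ for all large~$n$. Since $F$ is arbitrary and $c$ does not depend on~$F$, we have $p_u(n)/n \to \infty$. \qed

\section{Additional comments} \label{sec:comments}

For totally irrational~$\balpha$, one has $D(\balpha) \ge 1 - \frac1d$ by \cite[Theorem~2]{Sch96}, and hypercubic billiard sequences come arbitrarily close to this value for suitable~$\balpha$ \cite[Proposition~3.2]{BCCSY}. By Theorem~\ref{t:uniform}, the infimum of $\Delta_{\balpha}(u)$ over all totally irrational~$\balpha$ and all $u$ of linear complexity is therefore equal to $1 - \frac1d$.

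Balance on factors has a geometric meaning. In the notation of Proposition~\ref{p:criterion}, the image under~$\phi$ of each cylinder of~$X_u$ is a bounded remainder set for~$T_{\balpha}$, in the sense that the remainders are uniformly bounded for the starting points in the set~$Z$ of full measure. This contrasts with hypercubic billiard sequences, for which unbalanced factors are exhibited in \cite{BBJ25}.

We have not tried to estimate~$K_d$, and our method does not recover the exact complexity $2n+1$ that is known for almost all translations of~$\T^2$. We close with three questions.

\begin{itemize}
\itemsep.5ex
\item
Does every minimal translation of~$\T^{d-1}$ have a bounded natural coding of complexity $(d{-}1)n+1$? Can fairly distributed sequences always reach $(d{-}1)n + o(n)$?
\item
For $\balpha$ as in Theorem~\ref{t:sharp}, how slowly can $p_u(n)/n$ tend to infinity when $\Delta_{\balpha}(u) = D(\balpha)$?
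\item
Can fairly distributed sequences of linear complexity be produced by an on-line algorithm as simple as Tijdeman's?
\end{itemize}

\end{document}
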